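\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Self-excited systems in random environment]{Diffusive and Rough Limits for Critical Self-Excited Systems and General Branching Processes in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of Hawkes processes and Crump--Mode--Jagers branching processes in an i.i.d.\ random environment when the memory kernel decays like $\exp(-t^\gamma)$ with $0<\gamma\le1$. All these kernels have finite moments of every order, yet a diffusion approximation holds if and only if $\gamma\ge1/2$. In that range the rescaled logarithm of the activity converges to a reflected Brownian motion. For $\gamma<1/2$ it is rough with Hurst index $\gamma$, and none of its limit points is a semimartingale, however weak the environmental noise is. We also find, up to constant factors, the probability that one family survives until time $n$. It is $n^{-1/2}$ for $\gamma>1/2$, $(n\log\log n)^{-1/2}$ for $\gamma=1/2$ and $n^{\gamma-1}$ for $\gamma<1/2$. The first case extends Kozlov's law to general branching processes, and the other two show exactly where it breaks down and what replaces it.
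\end{abstract}

\subjclass[2020]{Primary 60J80, 60G55, 60K37; secondary 60F17, 82B44}
\keywords{Scaling limit, Hawkes process, Crump--Mode--Jagers branching process, random environment, survival probability, rough volatility, disordered pinning}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is a critical self-excited system whose strength of excitation fluctuates in time. A typical example is the multivariate Hawkes process $(N_i)_{i\in\mathcal H}$, $\mathcal H:=\{1,\dots,d\}$, with intensity
\begin{equation}\label{Intensity}
\Lambda_i(t)=\mu_i+\omega_{[t]}\sum_{j\in\mathcal H}\int_{[0,t)}\varphi_{ij}(t-s)\,N_j(ds),\qquad t\ge0.
\end{equation}
Here the \emph{environment} $(\omega_k)$ is a sequence of i.i.d.\ positive random variables. In a market, $\omega_k$ measures how strongly traders react to past orders on day $k$. In the branching interpretation of Hawkes and Oakes \cite{HO}, it is the fertility on that day of a population with overlapping generations, that is, of a Crump--Mode--Jagers process (CMJ-process).

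In a constant environment, the behavior near criticality is governed by the first moment of the kernel. When it is finite, Jaisson and Rosenbaum \cite{JR15} obtained a Feller diffusion as the scaling limit. Xu \cite{Xu} extended this diffusion approximation to multivariate marked Hawkes processes and multi-type CMJ-processes, and showed that under short memory the limit retains only a few moments of the microscopic model. Power-law kernels with infinite first moment lead instead to rough square-root processes and related random measures; see \cite{JR16,EFR,HXZ,PZ,WWZ}. Such kernels are the standard microscopic explanation for the observation of Gatheral et al.\ \cite{GJR} that the $q$-th moments of increments of log-volatility over a lag $h$ scale like $h^{qH}$ with $H<1/2$.

In a random environment, the critical theory has been developed for Galton--Watson processes. The logarithm of the conditional mean population is then a centered random walk, and the probability of surviving $n$ generations is of order $n^{-1/2}$. This is due to Kozlov \cite{Koz}; exact asymptotics are in \cite{GK,AGKV}. Le Page et al.\ \cite{LPP} and Vatutin and Dyakonova \cite{VD} proved the same law for finitely many types, using products of random matrices. In demography, the Brownian approximation for the logarithm of an age-structured population is a basic tool for assessing extinction risk \cite{LO}. CMJ-processes in a varying environment were considered by Cohn and Jagers \cite{CJ}, but we know of no critical survival estimate in a random environment when the age at reproduction is unbounded.

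It is natural to expect that short memory again makes the age structure irrelevant. We show that this is false, and we locate the true threshold. For kernels that decay like $\exp(-t^\gamma)$, our results at criticality are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & log-activity at time $n$ & scaling limit & survival until time $n$\\ \hline
$\gamma>1/2$ & $\sqrt n$ & reflected Brownian motion & $n^{-1/2}$\\
$\gamma=1/2$ & $\sqrt{n/\log\log n}$ & reflected Brownian motion & $(n\log\log n)^{-1/2}$\\
$\gamma<1/2$ & $n^\gamma$ & rough limit points of index $\gamma$ & $n^{\gamma-1}$
\end{tabular}
\end{center}
All orders are sharp up to constant factors, and they hold for arbitrarily weak noise. The last line describes a family of universality classes whose survival exponents fill the interval between Kozlov's exponent $1/2$ and Kolmogorov's exponent $1$. It also gives the scaling law of \cite{GJR}, for the logarithm and for all moments, in a linear Hawkes process that has no power law among its ingredients.

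The closest earlier work is on a different model. For a single type, the conditional mean number of births is the partition function of a disordered pinning model. Lacoin \cite{Lac} studied its free energy for stretched exponential kernels and found the threshold $\gamma=1/2$. He proved that the phase transition is of first order above it and, for Gaussian disorder, of higher order below it and, for log-convex kernels, at it. Our problem requires the exact order of the fluctuations at the critical point itself. This is Theorem~\ref{ThmFluct}, which appears to be new for the pinning model as well.

Three difficulties have to be overcome. First, the critical point is not explicit, so there is no martingale or resolvent equation to start from. We show that criticality forces the largest gain and the largest loss of the log-mean to be comparable on every scale. For this we use the fractional moment and coarse-graining method of \cite{DGLT,Ton}. Second, we must prove that the fluctuations are as large as this balance permits. This is done by an induction on scales, based on a lower bound for the variance in terms of the failure of additivity. Third, the mean has to be converted into a survival probability without losing logarithmic factors. We relate persistence to expected maxima, an idea going back to Molchan \cite{Mol} (see also \cite{AGP}), and combine it with a pathwise inequality for general branching processes.

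\smallskip
\textbf{\textit{Organization of this paper.}} Section~\ref{SecPre} introduces the model, defines criticality and gives examples. The limit theorems for self-excited systems are stated in Section~\ref{SecSE} and the survival estimate for CMJ-processes in Section~\ref{SecCMJ}. All proofs are in Section~\ref{SecProofs}.

\smallskip
\textbf{\textit{Notation.}} We write $[x]$ for the integer part, $x^+$ for the positive part and $\|\cdot\|_2$ for the $L^2(\PP)$-norm. The integral of $f$ against a measure $\nu$ is $\nu(f)$. The subscript in $\PP_\omega$ and $\E_\omega$ means conditioning on the environment. Positive constants $c$ and $C$ depend only on the model and may change at each occurrence, and $f\asymp f'$ means $cf'\le f\le Cf'$. Unscaled times are integers, except in \eqref{Intensity}.

\section{Preliminaries}\label{SecPre}

\subsection{Branching systems in random environment}
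Let $\omega=(\omega_t)_{t\in\mathbb Z}$ be an i.i.d.\ sequence, and let $\U$ be a Polish space of types with a probability measure $\nu$. Given $\omega$, individuals reproduce independently. An individual of type $u$ born at time $s$ carries finite point measures $(\xi_k)_{k\ge1}$ on $\U$, where $\xi_k$ lists the types of its children born at time $s+k$. Their joint law is a measurable function of $u$ and of the shifted environment $(\omega_{s+t})_{t\in\mathbb Z}$. The mean depends on the environment at the time of the birth:
\[
\E_\omega[\xi_k(du')]=\phi_k(\omega_{s+k};u,du').
\]
We make the following hypotheses, with a constant $C_0\ge1$ that does not depend on $u$ or $\omega$.
\begin{enumerate}
\item[(H1)] \emph{There are $\gamma\in(0,1]$ and a concave $C^1$ function $g$ on $\mathbb R_+$, with $g(0)=0$ and $g'(x)\asymp(1+x)^{\gamma-1}$, such that}
\[
C_0^{-1}e^{-g(k)}\nu(du')\le\phi_k(\omega_0;u,du')\le C_0e^{-g(k)}\nu(du'),\qquad k\ge1.
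\]
\item[(H2)] \emph{For $1\le l\le k$ we have $\E_\omega[\xi_l(\U)\,\xi_k(du')]\le C_0\E_\omega[\xi_k(du')]$.}
\end{enumerate}
Hypothesis (H1) covers kernels comparable to $k^pe^{-\beta k^\gamma}$ with $\gamma<1$, $\beta>0$ and $p\in\mathbb R$, as well as exponential kernels. Hypothesis (H2) is a second moment condition, and it allows dependence among the births of one parent.

\subsection{Mean kernels and criticality}
The mean kernel from an individual born at time $s$ to its descendants born at time $t>s$ is the following sum over \emph{lineages}:
\[
\ZZ(s,t):=\sum_{m\ge1}\ \sum_{s=t_0<\dots<t_m=t}\phi_{t_1-t_0}(\omega_{t_1})\cdots\phi_{t_m-t_{m-1}}(\omega_{t_m}).
\]
Let $\ZZ(s,s)$ be the identity. Put $Z(s,s):=1$ and $Z(s,t):=C_0^{-2}\,\nu\ZZ(s,t)\one$ for $s<t$, and define
\[
H(s,t):=\log Z(s,t),\qquad H_n:=H(0,n).
\]
The variable $H(s,t)$ depends only on the environment in $(s,t]$. Applying (H1) to the first step of a lineage gives
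\begin{equation}\label{Compare}
Z(s,t)\le\ZZ(s,t)\one(u)\le C_0^4Z(s,t),\qquad u\in\U.
\end{equation}
Keeping only the lineages through $t$, or only the lineage with one step, we get for $x\le t\le y$
\begin{equation}\label{Super}
H(x,y)\ge H(x,t)+H(t,y)\quad\text{and}\quad H(x,y)\ge-g(y-x)-C.
\end{equation}
Decomposing a lineage at the step by which it reaches or passes $r$ gives
\begin{equation}\label{Split}
Z(s,t)\asymp\sum_{s\le x<r\le y\le t}Z(s,x)\,e^{-g(y-x)}\,Z(y,t),\qquad s<r\le t.
\end{equation}

For $\rho>0$, define $H_n^\rho$ in the same way from the kernel $\rho\phi$. By superadditivity, the growth rate
\[
\chi(\rho):=\lim_{n\to\infty}\frac1n\E[H^\rho_n]=\sup_{n\ge1}\frac1n\E[H_n^\rho]
\]
exists. We call the kernel $\phi$, or the system, \emph{critical} if $\chi(1)\le0<\chi(\rho)$ for all $\rho>1$. Our last hypothesis excludes environments that have no real effect.
\begin{enumerate}
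\item[(H3)] \emph{For every $x>0$ there is $n\ge1$ with $\PP(H_n>x)>0$.}
\end{enumerate}

\begin{proposition}\label{PropCrit}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item There is a unique $\rho_c\in(0,\infty)$ such that $\rho_c\phi$ is critical.
\item If $\chi(1)>0$, the family of one individual survives forever with positive probability.
\item Suppose that $\omega_0$ is non-constant with values in a compact subinterval of $(0,\infty)$, on which $w\mapsto\phi_k(w;u,\cdot)/w$ is non-decreasing and continuous in total variation. Then criticality implies {\rm(H3)}.
\end{enumerate}
\end{proposition}

Critical families die out by Theorem~\ref{ThmSurv} below, so our definition does describe the threshold of extinction.

\subsection{Examples}
In these examples $\omega_0$ is any non-constant random variable with values in a compact subinterval of $(0,\infty)$. Thus (H3) is automatic at criticality.

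\begin{example}[Marked Hawkes type]
Let $\U=\mathcal H$. Each event has an independent non-negative mark $\zeta$ with mean one and finite variance. Given the mark, a type-$j$ event at time $s$ triggers independent Poisson numbers of type-$i$ events at the times $s+k$, with means $\zeta\,\omega_{s+k}\varphi_{ij}(k)$. If $\varphi_{ij}\asymp e^{-g}$, then (H1) and (H2) hold.
\end{example}

\begin{example}[Life-length type]
Each individual has an independent life-length $\ell$ with $\PP(\ell\ge k)\asymp e^{-g(k)}$, for instance a Weibull law of shape $\gamma$. At each age $k\le\ell$ it has a Poisson number of children with mean $\omega_{s+k}$. Then (H1) and (H2) hold. They also hold for the Bellman--Harris process in which $\PP(\ell=k)\asymp e^{-g(k)}$ and an individual dying at time $t$ leaves a number of children with mean $\omega_t$ and bounded variance.
\end{example}

\begin{example}[Continuous-time type]
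Consider \eqref{Intensity} with $\mu_i>0$ and $\varphi_{ij}\asymp e^{-g}$ on $(0,\infty)$. Give an event of $N_i$ at time $s+x$, $x\in[0,1)$, the birth time $s$ and the type $(i,x)$, and let $\nu$ be uniform on $\mathcal H\times[0,1)$. In the cluster representation \cite{HO}, let the \emph{burst} of an event consist of itself and its descendants on the same day. We declare the children of an event to be the members of the bursts of the events that it triggers directly on later days. The members of the bursts of exogenous events are regarded as immigrants. In this way every event is counted once.

The $\xi_k$ are then independent Poisson cluster processes. The burst $\beta_u$ of an event of type $u$ is dominated by a Yule process of bounded rate run for unit time, so $\E_\omega[\beta_u(\U)\beta_u(du')]\le C(\delta_u+\nu)(du')$. This gives (H1) and (H2). Moreover, $\rho\phi_k(w)\le\phi_k(\rho w)\le(1+C(\rho-1))\phi_k(w)$ for $\rho\in[1,2]$. Hence scaling $\varphi$ and scaling $\phi$ lead to the same notion of criticality.
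\end{example}

\section{Limit theorems for self-excited systems}\label{SecSE}

\emph{In this section and the next, the system is critical and satisfies {\rm(H1)--(H3)}.} Define
\[
b_n:=\begin{cases}\sqrt n,&\gamma>1/2,\\ \sqrt{n/\log\log(n+15)},&\gamma=1/2,\\ n^\gamma,&\gamma<1/2,\end{cases}
\qquad\text{and}\qquad\sigma_n:=\sqrt{\operatorname{Var}(H_n)}.
\]

\subsection{Asymptotic analysis in intuition}
The following heuristic explains $b_n$ and is not used in the proofs. A lineage can cross a period of length $n$ by short steps, and its logarithmic weight then fluctuates on some scale $v\sqrt n$. It can also skip the period through one late birth, at a cost of order $n^\gamma$. For $\gamma>1/2$, long skips almost never pay. For $\gamma<1/2$, they cap all losses at order $n^\gamma$, and gains of larger order would then make the system supercritical. For $\gamma=1/2$, a skip pays with probability about $e^{-c/v^2}$ on each dyadic scale, and it removes the variance of the skipped period. This suggests $dv^2/d\log n\approx-e^{-c/v^2}$, so that $v^2$ is of order $1/\log\log n$.

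\subsection{Fluctuations of the conditional mean}
All our other results rest on the next theorem.

\begin{theorem}\label{ThmFluct}
There is $n_0\geq1$ such that for all $n\ge n_0$ and $x>0$,
\[
\sigma_n\asymp b_n,\qquad\PP(H_n\ge b_n)\ge c,\qquad\PP\Big(\max_{0\le s\le t\le n}|H(s,t)|>xb_n\Big)\le Ce^{-cx}.
\]
\end{theorem}

\begin{remark}
Take one type and $\phi_k(\omega_t)=K(k)e^{\beta\omega_t+h}$, with $\beta>0$, bounded non-constant $\omega_0$ and $K(k)\asymp e^{-k^\gamma}$. Then $Z(0,n)$ is a constant multiple of the partition function in \cite{Lac}. Theorem~\ref{ThmFluct} shows that the variance of its logarithm at the critical point $h_c(\beta)$ is of order $n$, $n/\log\log n$ or $n^{2\gamma}$ in the three regimes.
\end{remark}

\subsection{Scaling limits for the log-activity}
We now start from an empty system and add exogenous events.

\begin{condition}\label{CondImm}
At each time $t\ge0$ a batch of immigrants arrives. Given $\omega$, the batches are independent of each other and of the reproduction. Each has mean size at most $C_0$ and contains a Poisson random measure on $\U$ with intensity $\nu/C_0$.
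\end{condition}

Let $X_t$ be the number of individuals that are born or immigrate at time $t$, and call $Y_t:=\log(1+X_t)$ the \emph{log-activity}. For the process \eqref{Intensity}, Condition~\ref{CondImm} holds and $X_t=\sum_iN_i([t,t+1))$.

\begin{theorem}\label{ThmMoments}
Under Condition~\ref{CondImm}, there is $h_0\geq1$ such that for every $q>0$,
\[
\E\big[|Y_{t+h}-Y_t|^q\big]\asymp b_h^q,\qquad t\ge0,\ h\ge h_0,
\]
with constants that may also depend on $q$.
\end{theorem}

\begin{theorem}\label{ThmLimit}
Under Condition~\ref{CondImm}, the following hold in $\mathbf D([0,\infty),\mathbb R_+)$.
\begin{enumerate}
\item If $\gamma\ge1/2$, then $\{Y_{[nt]}/\sigma_n:t\ge0\}$ converges weakly to $|B|$, where $B$ is a standard Brownian motion. If $\gamma>1/2$, then $\sigma_n/\sqrt n$ has a limit in $(0,\infty)$.
\item If $\gamma<1/2$, then the processes $\{n^{-\gamma}Y_{[nt]}:t\ge0\}$ are $C$-tight. Every limit point $Y^*$ satisfies, for each $q>0$,
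\[
\E\big[|Y^*_{t+h}-Y^*_t|^q\big]\asymp h^{q\gamma},\qquad t\ge0,\ h>0.
\]
Almost surely, $Y^*$ is locally H\"older continuous of every order below $\gamma$, and it has infinite $p$-variation on every interval for every $p<1/\gamma$. It is not a semimartingale.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma<1/2$ we do not prove that the limit point is unique. The conclusions hold for all limit points, so none of them solves an It\^o equation.
\end{remark}

\section{Survival of critical CMJ-processes}\label{SecCMJ}

We now remove the immigration. Under $\PP_u$, the population starts from one individual of type $u$ born at time $0$, and the environment is averaged out. Let $\tau\le\infty$ be the time of the last birth. For a Hawkes process, this is the duration of a cluster.

\begin{theorem}\label{ThmSurv}
Uniformly in $u\in\U$ and $n\ge3$,
\[
\PP_u(\tau\ge n)\asymp\frac{b_n}n\asymp\begin{cases}n^{-1/2},&\gamma>1/2,\\(n\log\log n)^{-1/2},&\gamma=1/2,\\ n^{\gamma-1},&\gamma<1/2.\end{cases}
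\]
\end{theorem}

\begin{remark}
A longer memory makes critical families die out \emph{faster}. The interpretation is that late births let a large population wait out bad periods, so that the critical point moves to a level of fertility at which small populations tend to decline.
\end{remark}

\section{Proofs}\label{SecProofs}

We use the Efron--Stein inequality \cite[Theorem~3.1]{BLM}: if $F$ is a square integrable function of finitely many independent blocks of variables and $F^{(i)}$ is obtained by resampling the $i$-th block, then $\operatorname{Var}(F)\le\frac12\sum_i\E[(F-F^{(i)})^2]$. We also use repeatedly that $\E[H_n]\le0$ for all $n$ at criticality.

\subsection{Gains and losses}
For $s\le t$ and a large constant $C_1\geq e$, define the \emph{gain} and the \emph{loss} by
\[
M(s,t):=\log\Big(C_1\sum_{s\le x\le y\le t}Z(x,y)\Big),\qquad L(s,t):=\max_{s\le x\le y\le t}\big(-H(x,y)\big).
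\]
Both are non-negative, increase with the interval, and depend only on the environment in $(s,t]$. Set $W:=M+L$, $M_n:=M(0,n)$, $L_n:=L(0,n)$ and
\[
a_n:=\E[M_n]\ge1+\log(n+1),\qquad l_n:=\E[L_n].
\]
By \eqref{Super} we have $L_n\le Cn^\gamma$. The next two lemmas use only (H1), and they hold with the same constants for all kernels $\rho\phi$ with $\rho\in[1,2]$.

\begin{lemma}\label{LemDet}
If $C_1$ is large enough, the following hold for $x\le s\le t\le y$.
\begin{enumerate}
\item $F(x,y)\le F(x,t)+F(t,y)$ for $F=M$ and for $F=L$.
\item $H(x,y)\le M(x,s)+H(s,y)$ and $H(x,y)\le H(x,t)+M(t,y)$. Consequently,
\begin{equation}\label{HML}
H(x,y)\le2M(x,y)-L(x,y).
\end{equation}
\item If primes refer to an environment that agrees with $\omega$ outside $(s,t]$, then
\[
|H(x,y)-H'(x,y)|\le W(s,t)+W'(s,t).
\]
\item $H(x,t)+H(s,y)\le H(x,y)+H(s,t)+C\log(y-x+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
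(1) For $L$ use \eqref{Super}. Let $\Sigma\ge1$ denote the sum in the definition of $M$. By \eqref{Split},
\[
\Sigma(x,y)\le\Sigma(x,t)+\Sigma(t,y)+C\,\Sigma(x,t)\Sigma(t,y)\le C_1\Sigma(x,t)\Sigma(t,y).
\]

(2) Let $x<s$. Since $g$ increases, \eqref{Split} gives
\[
Z(x,y)\le C\sum_{x\le i<s}Z(x,i)\sum_{s\le j\le y}e^{-g(j-s)}Z(j,y)\le C\,\Sigma(x,s)Z(s,y),
\]
where the last step is \eqref{Split} for the first step of a lineage from $s$. The second inequality is proved symmetrically. Together they give $H(x,y)\le2M(x,y)+H(s,t)$. Minimizing over $s,t$ yields \eqref{HML}.

(3) Lineages with no birth in $(s,t]$ keep their weight. Group the others by their first and last birth times $i\le j$ in $(s,t]$. By (H1), the weight of a group is comparable to $Z(i,j)$ times a factor that does not involve the environment in $(s,t]$. It remains to note that $Z(i,j)/Z'(i,j)\le C_1^{-1}e^{M(s,t)+L'(s,t)}$.

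(4) We may assume $x<s$ and $t<y$. Apply \eqref{Split} to $Z(x,t)$ with $r=s$. For each resulting step $(i,j)$, apply it to $Z(s,y)$ with $r=j+1$, obtaining a step $(i',j')$. Then $i<i'\le j<j'$, so concavity gives
\[
g(j-i)+g(j'-i')\ge g(j'-i)+g(j-i').
\]
Hence $Z(x,t)Z(s,y)$ is at most $C$ times a sum of at most $(y-x+1)^4$ terms of the form
\[
\big[Z(x,i)e^{-g(j'-i)}Z(j',y)\big]\cdot\big[Z(s,i')e^{-g(j-i')}Z(j,t)\big].
\]
By \eqref{Super}, each is at most $CZ(x,y)Z(s,t)$.
\end{proof}

\begin{lemma}\label{LemTail}
Let $F\in\{M,L\}$ and $f_n:=\E[F_n]$. For $x\ge0$,
\[
\PP(F_n>x)\le2e^{-cx/(f_n+1)}\quad\text{and}\quad f_n\,\PP(F_n\le x)\le x+C.
\]
\end{lemma}

\begin{proof}
Let $T$ be the first $t\ge0$ with $F(0,t)>x$. Since $F(t-1,t)\le C$, subadditivity gives
\[
F_n\le x+C+\one_{\{T\le n\}}F(T,T+n).
\]
Given $\{T\le n\}=\{F_n>x\}$, the variable $F(T,T+n)$ has the law of $F_n$. Taking expectations proves the second claim. We also get $\PP(F_n>x+C+y)\le\PP(F_n>x)\PP(F_n>y)$ for $y\geq0$. Iterating this with $x=2f_n+1$ proves the first claim.
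\end{proof}

From now on the system is critical. The next proposition is the only place where we use that $\chi(\rho)>0$ for $\rho>1$.

\begin{proposition}\label{PropBalance}
For all $n\ge1$ we have $a_n\le Cn^\gamma$ and $l_n\le Ca_n$. In particular,
\begin{equation}\label{WTail}
\PP(W(0,n)>x)\le Ce^{-cx/a_n}\quad\text{and}\quad\sigma_n\le\|H_n\|_2\le Ca_n.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Super}, $H_n\ge M_n-\log(C_1(n+1)^2)-2L_n$. Since $\E[H_n]\le0$, this gives $a_n\le Cn^\gamma$.

For the second bound, we find a constant $A$ with the following property: if $\rho\in[1,2]$ and the kernel $\rho\phi$ satisfies $l_n>Aa_n$ for some $n$, then $\chi(\rho)\le0$. This suffices. Indeed, $l_n$ and $a_n$ are continuous in $\rho$, so the strict inequality at $\rho=1$ would persist for some $\rho>1$, contrary to criticality.

Fix such $\rho$ and $n$, and cut $[0,Nn)$ into $N$ blocks $[(i-1)n,in)$. Let $M^i$ and $L^i$ be the gain and loss of $[(i-1)n,in]$. These pairs are i.i.d. Classify the lineages from $0$ to $Nn-1$ by the set $I$ of visited blocks and by the first and last birth times in each of them. A step between two visited blocks consists of a part in each of the two and a number $j\ge0$ of skipped blocks. The value of $g$ at its length is at least the average of its values at these three lengths. A visited block $[s,t)$ with first and last birth times $x\le y$ therefore contributes a logarithmic weight of at most
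\[
C+H(x,y)-\tfrac13\big(g(x-s)+g(t-y)\big)\le C+\tfrac23H(x,y)+\tfrac13H(s,t)\le C+\tfrac43M^i-\tfrac13L^i,
\]
by \eqref{Super} and \eqref{HML}. There are at most $n^2\le C_1^{-2}e^{2M^i}$ choices of $(x,y)$. So, for $C_1$ large,
\[
Z(0,Nn-1)\le\sum_I\ \prod_{i\in I}e^{4M^i-L^i/3}\prod_je^{-g(jn)/3},
\]
where $j$ runs over the numbers of blocks skipped between consecutive elements of $I$.

Let $\theta:=\delta/a_n$, with a constant $\delta\in(0,1)$ so small that $\E[e^{8\theta M_n}]\le C$; see Lemma~\ref{LemTail}. Since $\theta\le1$,
\[
\E[Z(0,Nn-1)^\theta]\le\sum_{m\ge1}R^mS^{m-1},\qquad R:=\E\big[e^{\theta(4M_n-L_n/3)}\big],\quad S:=\sum_{j\ge0}e^{-\theta g(jn)/3}.
\]
We have $g(jn)\ge cj^\gamma l_n\ge cAj^\gamma a_n$, so $S\le2$ for large $A$. By the Cauchy--Schwarz inequality and Lemma~\ref{LemTail},
\[
R^2\le C\,\PP(L_n\le\sqrt A\,a_n)+Ce^{-2\delta\sqrt A/3}\le CA^{-1/2}.
\]
Thus $R\le1/4$ for large $A$, and $\E[Z(0,Nn-1)^\theta]\le1$ for all $N$. Jensen's inequality gives $\chi(\rho)\le0$. Finally, \eqref{WTail} follows from Lemma~\ref{LemTail}.
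\end{proof}

\subsection{Comparison of scales}
The first lemma says that a gain which is not inherited from a smaller scale can be realized between deterministic times.

\begin{lemma}\label{LemGain}
There is $C_2$ such that the following holds for all integers $K\ge2$ and $n\ge1$. If $a_{Kn}>C_2(\log K)a_n$, then some $k\in[n,Kn]$ satisfies
\[
\PP(H_k\ge a_{Kn}/4)\ge cK^{-2}\quad\text{and}\quad\sigma_k\ge c\,a_{Kn}/K.
\]
\end{lemma}

\begin{proof}
Let $Q:=\max_{0\le i\le j\le K}H(in,jn)$, so that $0\le Q\le M_{Kn}$. By Lemma~\ref{LemDet}(2),
\[
M_{Kn}\le Q+2\max_{1\le i\le K}M((i-1)n,in)+\log(C_1(Kn+1)^2).
\]
By \eqref{WTail}, the last two terms have total mean at most $\frac12C_2(\log K)a_n$ for a suitable $C_2$. Hence $\E[Q]\ge a_{Kn}/2$, while $\|Q\|_2\le Ca_{Kn}$. The Paley--Zygmund inequality gives $\PP(Q\ge a_{Kn}/4)\ge c$, and a union bound over $i<j$ gives the first claim. The second follows because $\E[H_k]\le0$.
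\end{proof}

Put $v_n:=a_n/\sqrt n$. Fix an integer $K_0\ge2$ with $C_2\log K_0\le K_0^{1/4}$, and call $r$ \emph{regular} if $a_{K_0r}>K_0^{1/4}a_r$. Lemma~\ref{LemGain} applies at regular scales with $K=K_0$, and
\begin{equation}\label{NonReg}
v_{K_0r}\le K_0^{-1/4}v_r\qquad\text{if $r$ is not regular.}
\end{equation}

\begin{lemma}\label{LemMono}
We have $v_N\le Cv_n$ whenever $N\ge n$.
\end{lemma}

\begin{proof}
Apply the Efron--Stein inequality with blocks of length at most $n$. By Lemma~\ref{LemDet}(3) and \eqref{WTail}, we get $\sigma_k\le Cv_n\sqrt k$ for $k\ge n$. If $r\ge n$ is regular, Lemma~\ref{LemGain} then gives $v_{K_0r}\le Cv_n$. Together with \eqref{NonReg}, this shows that $v_{K_0r}\le\max\{v_r,Cv_n\}$ for all $r\ge n$. The claim follows for $N=K_0^jn$ by induction, and for the other $N$ because $a_N$ is non-decreasing.
\end{proof}

We measure the failure of additivity by
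\[
D(x,t,y):=H(x,y)-H(x,t)-H(t,y)\ge0,\qquad d_N:=\max_{x\le t\le y\le x+N}\|D(x,t,y)\|_2.
\]

\begin{lemma}\label{LemDefect}
Let $e_r:=\|(2L_{2r}-g(r)/4)^+\|_2$. For $1\le n\le N$, with $r$ running over powers of two,
\begin{equation}\label{Defect}
d_N\le Ca_n+\sum_{n<r<2N}e_r\quad\text{and}\quad e_r\le Ca_r\exp(-cr^\gamma/a_r).
\end{equation}
For $1\le k\le N$,
\begin{equation}\label{VarLow}
\sigma_N^2\ge[N/k]\cdot\big\|(H_k-2d_N)^+\big\|_2^2.
\end{equation}
If $a_n=O(n^\beta)$ for some $\beta<\gamma$, then $\sup_Nd_N<\infty$ and $a_N\ge c\sqrt N$.
\end{lemma}

\begin{proof}
Apply \eqref{Split} to $Z(x,y)$ with $r=t$, and use $Z(x,i)\le Z(x,t)/Z(i,t)$ and $Z(i',y)\le Z(t,y)/Z(t,i')$. At most $j$ steps $(i,i')$ have length $j$, so
\[
e^{D(x,t,y)}\le C\sum_{j=1}^Nj\,e^{2L(t-j,t+j)-g(j)}\le C\max_{1\le j\le N}e^{2L(t-j,t+j)-g(j)/2}.
\]
For $j\le n$ the last exponent is at most $2L(t-n,t+n)$. For $r/2<j\le r$ it is at most $2L(t-r,t+r)-g(r)/4$. Now \eqref{Defect} follows from \eqref{WTail} and $a_{2r}\le2a_r$.

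Next let $(s,t]\subset(0,N]$ have length $k$, and let $\mathcal G$ be generated by the environment in it. By \eqref{Super} and $\E[H(s,t)]\le0$,
\begin{align*}
\E[H_N\mid\mathcal G]&\ge\E[H(0,s)]+H(s,t)+\E[H(t,N)],\\
\E[H_N]&\le\E[H(0,s)]+\E[H(t,N)]+2d_N.
\end{align*}
Thus $\E[H_N\mid\mathcal G]-\E[H_N]\ge H(s,t)-2d_N$. For $[N/k]$ disjoint blocks, the left sides are the projections of $H_N-\E[H_N]$ on mutually orthogonal subspaces of $L^2$. Bessel's inequality gives \eqref{VarLow}.

If $a_n=O(n^\beta)$ with $\beta<\gamma$, then $d_N$ is bounded by \eqref{Defect}. By (H3) there is $k$ with $\PP(H_k>2\sup_Nd_N+1)>0$. Now \eqref{VarLow} and \eqref{WTail} give $a_N\ge c\sqrt N$.
\end{proof}

\subsection{Proof for Theorem~\ref{ThmFluct}}
The main task is to show that
\begin{equation}\label{Main}
a_n\asymp b_n.
\end{equation}
For $\gamma>1/2$, Lemma~\ref{LemMono} gives $a_n\le C\sqrt n$, and the last claim of Lemma~\ref{LemDefect} gives the lower bound. The same claim shows that
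\begin{equation}\label{NotSmall}
\text{if $\gamma\le1/2$, then }\limsup_{n\to\infty}n^{-\gamma/2}a_n=\infty.
\end{equation}

\subsubsection{The case $\gamma<1/2$}
The upper bound is in Proposition~\ref{PropBalance}. By \eqref{NotSmall}, there are arbitrarily large powers of two $K$ with $a_K\ge K^{\gamma/2}$. Given such a $K$, put $\epsilon:=K^{-\gamma/2}$ and call a power of two $n\ge K$ \emph{rich} if $a_n\ge\epsilon n^\gamma$. Thus $K$ is rich. We choose an integer $J$, and then $K$, so that every rich $n$ is followed by a rich scale in $(n,K^Jn]$. Since $a_n$ is non-decreasing, this gives $a_n\ge cn^\gamma$ for all $n$.

Suppose that $n$ is rich, put $N:=K^Jn$, and suppose that no scale in $(n,N]$ is rich. By \eqref{Defect},
\[
d_N\le Ca_n+CK^{J\gamma}n^\gamma e^{-c/\epsilon}\le C_3a_n
\]
when $K$ is large in terms of $J$. Here $C_3$ does not depend on $J$ or $K$. For large $K$ we also have
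\[
C_2(\log K)a_{n/K}\le C(\log K)\epsilon^2n^\gamma<a_n.
\]
So Lemma~\ref{LemGain} provides $k\le n$ with $\PP(H_k\ge a_n/4)\ge cK^{-2}$. Let $m:=\lceil8C_3+4\rceil$. By superadditivity and independence,
\[
\PP\big(H_{mk}\ge(2C_3+1)a_n\big)\ge(cK^{-2})^m.
\]
Now \eqref{VarLow} and \eqref{WTail} give
\[
[K^J/m]\,(cK^{-2})^m\epsilon^2n^{2\gamma}\le\sigma_N^2\le Ca_N^2\le CK^{2J\gamma}\epsilon^2n^{2\gamma}.
\]
This is impossible if $(1-2\gamma)J>2m$ and $K$ is large.

\subsubsection{The case $\gamma=1/2$: upper bound}
We show that larger fluctuations would make lineages skip almost every time point, which would destroy the variance. Lemma~\ref{LemDet}(4) takes the place of the FKG inequality for log-convex renewals, which is used at this threshold in \cite{Lac}.

Let $A$ be a large constant. Suppose that, for some very large $n$,
\[
v_n\ge v:=A(\log\log n)^{-1/2},
\]
and write $\ell:=\log n$. The constants below do not depend on $A$.

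\emph{Step 1.} By Lemma~\ref{LemMono}, $cv\le v_r\le C$ for all $r\le n$. So, for $r\le n^{3/4}$, \eqref{NonReg} shows that the sequence $r,K_0r,K_0^2r,\dots$ reaches a regular scale below $Cv^{-4}r$. Lemma~\ref{LemGain} then gives $k\in[r,\ell r]$ with $\PP(H_k\ge a_k/4)\ge c$. Since $\E[H_k]\le0$, we get $\E[(-H_k)^+]\ge ca_k$. By \eqref{WTail} and the Paley--Zygmund inequality, there is $c_1\in(0,1)$ such that
\begin{equation}\label{Adm}
\PP(H_k\le-c_1v\sqrt k)\ge c_1\quad\text{and}\quad\sigma_k\ge c_1v\sqrt k.
\end{equation}
Call $k$ \emph{admissible} if \eqref{Adm} holds. Every interval $[r,\ell r]$ with $r\le n^{3/4}$ thus contains an admissible scale.

\emph{Step 2.} Let $k$ be admissible. By \eqref{Super}, $H_{Jk}\ge-C\sqrt{Jk}\ge-Jc_1v\sqrt k/2$ for $J:=\lceil C_4v^{-2}\rceil$ and a suitable constant $C_4$. With probability at least $c_1^J$, each of the $J$ consecutive blocks of length $k$ has $H\le-c_1v\sqrt k$. On this event,
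\[
\sum_{i=1}^{J-1}D(0,ik,(i+1)k)=H_{Jk}-\sum_{i=1}^JH((i-1)k,ik)\ge Jc_1v\sqrt k/2.
\]
By a union bound and stationarity, there is a deterministic $i=i(k)\in[1,J)$ with
\begin{equation}\label{Skip}
\PP\big(D(-ik,0,k)\ge c_1v\sqrt k/2\big)\ge c_1^J/J\ge\ell^{-1/4}.
\end{equation}
The last inequality holds for large $A$, because $J\le C_4A^{-2}\log\ell+1$. We now fix $A$.

\emph{Step 3.} Let $p:=[\sqrt\ell\,]$. By Step~1 we can choose admissible $k_0,\dots,k_p\in[n^{1/8},n^{1/4}]$ with $k_j\ge\ell^{10}k_{j-1}$. The intervals $I_j:=(-i(k_j)k_j,k_j]$ increase with $j$. Let $D_j:=D(-i(k_j)k_j,0,k_j)$. For $j\ge1$, let $D_j'$ be the same quantity after the environment in $I_{j-1}$ is resampled, with a fresh copy for each $j$. Then $D_1',\dots,D_p'$ are independent, and $D_j'$ has the law of $D_j$. By Lemma~\ref{LemDet}(3),
\[
\E[|D_j-D_j'|]\le Ca_{Jk_{j-1}}\le C\ell^{-5}\sqrt{Jk_j}.
\]
Hence $\PP(|D_j-D_j'|\ge c_1v\sqrt{k_j}/4)\le\ell^{-4}$. Together with \eqref{Skip}, this gives
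\begin{equation}\label{MaxD}
\PP\Big(\max_{1\le j\le p}D_j<n^{1/20}\Big)\le(1-\ell^{-1/4})^p+p\ell^{-4}\le\ell^{-3}.
\end{equation}

\emph{Step 4.} Two applications of Lemma~\ref{LemDet}(4) show that
\[
D(x,t,y)\le D(x',t,y')+C\log(y'-x'+2),\qquad x'\le x\le t\le y\le y'.
\]
Take an admissible $k\in[\sqrt n,n]$. By \eqref{MaxD}, $\E[e^{-2D(0,t,k)}]\le2\ell^{-3}$ whenever $n^{1/3}\le t\le k-n^{1/3}$. By \eqref{Compare}, the lineages with a birth at time $t$ carry a fraction at most $Ce^{-D(0,t,k)}$ of $Z(0,k)$. Resampling $\omega_t$ multiplies their weight by a factor in $[C_0^{-2},C_0^2]$ and does not affect the others. It therefore changes $H_k$ by at most $Ce^{-D(0,t,k)}$. The Efron--Stein inequality gives
\[
\sigma_k^2\le C(k\ell^{-3}+n^{1/3}),
\]
which contradicts \eqref{Adm}. Hence $v_n\le A(\log\log n)^{-1/2}$ for all large $n$.

\subsubsection{The case $\gamma=1/2$: lower bound}
We now know that $v_n\to0$. Let $n$ be large and write $v:=v_n$.

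\emph{Step 1.} We first improve \eqref{Defect} to
\begin{equation}\label{Gauss}
d_N\le C_5a_n+C\sqrt N\,e^{-c/v^2},\qquad N\ge n.
\end{equation}
Let $J:=\lceil v^{-2}\rceil$. By Lemma~\ref{LemMono}, $a_r\le Cv\sqrt r$ for $r\ge n$. So the terms with $n<r\le Jn$ in \eqref{Defect} have sum at most $Cv\sqrt{Jn}\,e^{-c/v}\le Ca_n$.

For $r>Jn$, cut $[0,2r]$ into at most $J$ cells of length at most $m:=\lceil2r/J\rceil\ge n$. Then $a_m\le Cv^2\sqrt r$. By \eqref{Super},
\[
L_{2r}\le\max_{x\le y}\big(-H(x,y)\big)+2\max_{\text{cells}}L,
\]
where $x,y$ are endpoints of cells. By \eqref{WTail}, the last term exceeds $g(r)/16$ with probability at most $CJe^{-c/v^2}$. For the first term, note that $-\E[H(x,y)]\le l_{2r}\le Cv\sqrt r\le g(r)/32$. Reveal the cells one at a time. By Lemma~\ref{LemDet}(3), each martingale increment of $H(x,y)$ is bounded in absolute value by $W+\E[W]$, where $W$ refers to the current cell and is independent of the earlier ones. So \eqref{WTail} gives, for $0\le\theta\le c/(v^2\sqrt r)$,
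\[
\E\big[e^{\theta(\E[H(x,y)]-H(x,y))}\big]\le e^{CJ\theta^2a_m^2}\le e^{C\theta^2v^2r}.
\]
Taking for $\theta$ a small multiple of $1/(v^2\sqrt r)$, we get $\PP(-H(x,y)>g(r)/16)\le e^{-c/v^2}$. Altogether, $\PP(2L_{2r}>g(r)/4)\le CJ^2e^{-c/v^2}$. Since $L_{2r}\le C\sqrt r$, it follows that $e_r\le C\sqrt r\,e^{-c/v^2}$. This proves \eqref{Gauss}.

\emph{Step 2.} Suppose in addition that $n$ is regular. Lemma~\ref{LemGain} gives $k\le K_0n$ with $\PP(H_k\ge a_n/4)\ge c$. With $m_0:=\lceil8C_5+12\rceil$ we get $\PP(H_{m_0k}\ge(2C_5+3)a_n)\ge c$. For a fixed integer $K\ge m_0K_0$ and large $n$, \eqref{Gauss} gives $d_{Kn}\le(C_5+1)a_n$. By \eqref{VarLow},
\[
\sigma_{Kn}\ge c_2v\sqrt{Kn},
\]
where $c_2$ does not depend on $K$. Since $H(0,N)$ and $H(N,2N)$ are independent, $\sigma_{2N}\ge\sqrt2\sigma_N-d_{2N}$. Iterating and using \eqref{Gauss}, we obtain for $N=2^jKn$
\[
\frac{\sigma_N}{\sqrt N}\ge c_2v-\frac{3C_5v}{\sqrt K}-Cje^{-c/v^2}.
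\]
Fix $K$ with $3C_5/\sqrt K\le c_2/3$, and set $j(n):=[\exp(c_3v_n^{-2})]$ for a small constant $c_3$. The right side is then at least $c_2v/3$ for $j\le2j(n)$. By \eqref{WTail} and Lemma~\ref{LemMono},
\begin{equation}\label{Plateau}
v_N\asymp v_n\qquad\text{for }n\le N\le4^{j(n)}n.
\end{equation}

\emph{Step 3.} Let $n'$ be the first regular scale among $2^{j(n)}nK_0^i$, $i\ge0$. By \eqref{NonReg} and \eqref{Plateau}, it is reached with $i\le C$, so $n'\le4^{j(n)}n$. Since $\log\log n'\ge cv_n^{-2}$,
\[
v_{n'}\ge cv_n\ge c(\log\log n')^{-1/2}.
\]
There are arbitrarily large regular scales, since otherwise $a_n=O(n^{1/4})$, contrary to \eqref{NotSmall}. Start from a large regular $n_1$ and put $n_{i+1}:=n_i'$. For $i\ge2$ and $n_i\le N\le n_{i+1}$, \eqref{Plateau} gives $v_N\ge cv_{n_i}\ge c(\log\log N)^{-1/2}$. This completes the proof of \eqref{Main}.

\subsubsection{Conclusion}
The tail bound in the theorem and the bound $\sigma_n\le Cb_n$ follow from \eqref{Main} and \eqref{WTail}. By \eqref{Main}, we can fix $K$ such that Lemma~\ref{LemGain} applies at every large scale $r$. Take $r:=[\eta n]$ for a small $\eta>0$. There is then $k\in[r,Kr]$ with $\PP(H_k\ge cb_r)\ge c$. Cut $(0,n]$ into $[n/k]\asymp1/\eta$ blocks of length $k$ and a shorter remainder. On the remainder, $H\ge-Cb_r$ with probability at least $1/2$. Hence
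\[
\PP\big(H_n\ge(c/\eta-C)b_r\big)\ge e^{-C/\eta}.
\]
For large $n$ we have $b_r\ge\sqrt\eta\,b_n/2$. A small fixed $\eta$ therefore gives $\PP(H_n\ge b_n)\ge c$. As $\E[H_n]\le0$, it follows that $\sigma_n\ge cb_n$. \qed

\subsection{From the conditional mean to the population}
Put $z_n:=\sum_{s=0}^nZ(s,n)$ and $G_n:=\log z_n\ge0$. Fix $n\ge0$ and $\lambda\in(0,1]$, and mark each individual born at time $n$ independently with probability $\lambda$. Let $q_s(u)$ be the probability, given $\omega$, that the family of an individual of type $u$ born at time $s$ contains a marked member. Thus $q_n=\lambda$, and $q_s=0$ for $s>n$.

\begin{lemma}\label{LemBranch}
Assume only {\rm(H1)} and {\rm(H2)}. Then $U:=\sum_{s=0}^n\nu(q_s)$ satisfies $U\ge c\log(\lambda z_n)$.
\end{lemma}

\begin{proof}
For any $p_1,\dots,p_m\in[0,1]$,
\[
1-\prod_i(1-p_i)\ge1-\prod_i\frac1{1+p_i}=\sum_ip_i\prod_{j\le i}\frac1{1+p_j}\ge\sum_ip_i\exp\Big(-\sum_{j\le i}p_j\Big).
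\]
Apply this to the success probabilities of the children, listed in order of birth. With $\bar q_t:=\sup_uq_t(u)$, we get for $s<n$
\begin{align}
q_s(u)&\ge\sum_{k\ge1}\E_\omega\Big[\xi_k(q_{s+k})\exp\Big(-\sum_{l=1}^k\bar q_{s+l}\,\xi_l(\U)\Big)\Big]\notag\\
&\ge\sum_{k\ge1}\E_\omega[\xi_k(q_{s+k})]\exp\Big(-C_0\sum_{l=1}^k\bar q_{s+l}\Big).\label{OneStep}
\end{align}
The second line uses (H2) and Jensen's inequality under the law biased by $\xi_k(q_{s+k})$. Backward induction on $s$ now gives
\[
q_s\ge\lambda\,\ZZ(s,n)\one\cdot\exp\Big(-C_0\sum_{s<t\le n}\bar q_t\Big).
\]
By a union bound, $\bar q_t\le C_0\sum_ke^{-g(k)}\nu(q_{t+k})$ for $t<n$, so $\sum_{t=0}^n\bar q_t\le CU$. Summing over $s$ and using \eqref{Compare}, we obtain $U\ge\lambda z_ne^{-CU}$. Since $U\le e^U$, the lemma follows.
\end{proof}

Write $\bar p(n):=\int\PP_u(\tau\ge n)\,\nu(du)$. Taking $\lambda=1$ in the lemma and using stationarity gives the first of the inequalities
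\begin{equation}\label{Cesaro}
\sum_{n=0}^N\bar p(n)\ge c\,\E[G_N]\ge c\,\E[H_N^+],\qquad\PP_u(\tau\ge n+1)\ge c\,\bar p(n).
\end{equation}
The last one follows as in \eqref{OneStep}, by keeping only the children born at age one and counting a child as a success if its family has a birth at or after time $n+1$.

\begin{proof}[Proof for Proposition~\ref{PropCrit}]
(1) The function $\chi$ is non-decreasing, and it is lower semicontinuous as a supremum of continuous functions. It is non-positive if $\rho C_0\sum_ke^{-g(k)}\le1$ and positive if $\rho e^{-g(1)}>C_0$. Take $\rho_c:=\max\{\rho:\chi(\rho)\le0\}$.

(2) By \eqref{Cesaro}, the decreasing sequence $\bar p(n)$ has a positive limit, and so does $\PP_u(\tau\ge n)$.

(3) Let $\bar w$ be the essential supremum of $\omega_0$, and put $\rho:=\bar w/\E[\omega_0]>1$. Suppose that $Z(0,n)\le C$ almost surely for all $n$. By monotonicity and continuity, the same bound holds in the constant environment $\bar w$. Now $\E[\rho\phi_k(\omega_0)]\le\phi_k(\bar w)$, and the factors along a lineage are independent. Hence $\E[\exp(H_n^\rho)]\le C$. This gives $\chi(\rho)\le0$, contrary to criticality.
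\end{proof}

\subsection{Proofs for Theorems~\ref{ThmMoments} and \ref{ThmLimit}}
We first show that
\begin{equation}\label{YG}
\PP(|Y_t-G_t|>x)\le Ce^{-cx},\qquad t\ge0,\ x>0.
\end{equation}
The upper tail follows from $\E_\omega[1+X_t]\le Cz_t$. For the lower tail we may assume $e^x\le z_t$, and we take $\lambda:=e^x/(2z_t)$. By Condition~\ref{CondImm} and Lemma~\ref{LemBranch},
\[
\E_\omega[(1-\lambda)^{X_t}]\le e^{-U/C_0}\le Ce^{-cx}.
\]
On $\{Y_t<G_t-x\}$ we have $(1-\lambda)^{X_t}\ge1-\lambda X_t\ge1/2$, and \eqref{YG} follows. Moreover, by \eqref{Super} and Lemma~\ref{LemDet}(2),
\begin{equation}\label{Incr}
H(t,t+h)\le G_{t+h}-G_t\le M(t,t+h)+1.
\end{equation}
Theorem~\ref{ThmMoments} is now immediate. The upper bound follows from \eqref{YG}, \eqref{Incr}, \eqref{WTail} and \eqref{Main}. For the lower bound, Theorem~\ref{ThmFluct} gives $\PP(Y_{t+h}-Y_t\ge b_h/2)\ge c$ for all large $h$.

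By \eqref{YG}, $\max_{t\le n}|Y_t-G_t|=O(\log n)$ in probability. So it suffices to prove Theorem~\ref{ThmLimit} with $G$ in place of $Y$.

\smallskip
\emph{The case $\gamma\ge1/2$.} Here $a_r=o(r^\gamma)$, so \eqref{Defect} gives $d_N=o(b_N)$. We have $\E[H_{2N}]\le2\E[H_N]+d_{2N}$ and $\E[H_N]=o(N)$. Iterating the first relation yields
\[
0\ge\E[H_m]\ge-\sum_{j\ge1}2^{-j}d_{2^jm},\quad\text{and hence}\quad\E[H_m]=o(b_m).
\]
For $J\ge2$, let $m:=[n/J]$ and $S_i:=\sum_{j=1}^i\big(H((j-1)m,jm)-\E[H_m]\big)$. Fix an integer $T\ge1$. By \eqref{Super} and Lemma~\ref{LemDet}(2), rounding an argument of $H$ down to a multiple of $m$ changes $H$ by at most the value of $W$ on one cell. Therefore
\[
\E\Big[\max_{0\le s\le t\le Tn}\big|H(s,t)-(S_{[t/m]}-S_{[s/m]})\big|\Big]\le C_T\Big((\log J)a_m+J^3\big(d_{Tn}+|\E[H_m]|\big)\Big).
\]
Likewise, $|\sigma_n-\sqrt J\sigma_m|\le Jd_n+Ca_J$. Both bounds are $o(b_n)$ if $J=J_n\to\infty$ slowly enough. The increments of $S$ are i.i.d., with fourth moments at most $C\sigma_m^4$ by Theorem~\ref{ThmFluct}. By Donsker's theorem for triangular arrays, $S_{[Jt]}/\sigma_n$ converges weakly to $B$. Since
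\[
0\le G_t-\max_{0\le s\le t}H(s,t)\le\log(t+1),
\]
the process $G_{[nt]}/\sigma_n$ converges weakly to $B_t-\min_{s\le t}B_s$. This has the law of $|B|$ by L\'evy's theorem.

If $\gamma>1/2$, then $d_N$ is bounded, so $|\sigma_{n+m}-(\sigma_n^2+\sigma_m^2)^{1/2}|\le C$. Hence $2^{-j/2}\sigma_{2^j}$ converges to some $\sigma$, which is positive by Theorem~\ref{ThmFluct}. Using the binary expansion $n=\sum_{j\in I}2^j$, we get
\[
\sigma_n=\Big(\sum_{j\in I}\sigma_{2^j}^2\Big)^{1/2}+O(\log n)\sim\sigma\sqrt n.
\]

\emph{The case $\gamma<1/2$.} By \eqref{Incr}, the increments over a lag $h$ of the linear interpolation of $n^{-\gamma}G_{nt}$ have $q$-th moments at most $C_qh^{q\gamma}$, for every $q$. Kolmogorov's criterion gives tightness and the H\"older continuity of the limit points. The two-sided bounds of Theorem~\ref{ThmMoments} pass to the limit by uniform integrability.

Fix an interval with rational endpoints and cut it into $J$ cells of equal length $h$. The values of $H$ on the corresponding unscaled cells are independent. By \eqref{Incr}, Theorem~\ref{ThmFluct} and the portmanteau theorem, with probability at least $1-Ce^{-cJ}$ there are at least $cJ$ cells on which $Y^*$ increases by at least $h^\gamma/2$. By the Borel--Cantelli lemma, this holds almost surely for all large $J$. The sum of the $p$-th powers of the absolute increments then grows at least like $J^{1-p\gamma}$, which diverges for $p<1/\gamma$. For a semimartingale, the sums with $p=2$ would converge in probability. \qed

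\subsection{Proof for Theorem~\ref{ThmSurv}}
Put $\kappa:=\min\{\gamma,1/2\}$. For $h\ge1$, let $k(h)$ be the least $k\ge n_0$ with $b_k\ge2h$, and set $V(h):=k(h)/h$. Then $V(h)=h^{1/\kappa-1+o(1)}$ as $h\to\infty$. Define the persistence probability
\[
f(h,n):=\PP(H_t\ge-h\text{ for all }0\le t\le n).
\]

\begin{lemma}\label{LemPers}
For $h\ge1$ and $n\ge0$ we have $f(h,n)\le CV(h)\,b_{n+1}/(n+1)$. In particular, $\sum_{n=0}^Nf(h,n)\le CV(h)b_N$ for $N\geq1$.
\end{lemma}

\begin{proof}
Let $k:=k(h)$. If $n<k$, the bound is trivial because $b_{n+1}/(n+1)\ge b_k/k\ge2/V(h)$. Let $n\ge k$. Call a multiple $s$ of $k$ in $[k,n]$ a \emph{ladder time} if $H(s-k,s)\ge2h$ and $H(s,t)\ge-h$ for all $t\in[s,s+n]$. The two conditions are independent, so by Theorem~\ref{ThmFluct} this has probability at least $cf(h,n)$. If $s<s'$ are ladder times, then
\[
H(s,s')\ge H(s,s'-k)+H(s'-k,s')\ge h.
\]
By superadditivity, there are at most $1+M_n/h$ ladder times. Taking expectations gives $[n/k]f(h,n)\le Cb_n/h$.
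\end{proof}

\emph{Step 1. Reduction to the environment.} Let $1\le t\le n$. On $\{\tau\ge n\}$, some individual born before $t$ has a child at or after $t$. By concavity,
\begin{equation}\label{Concave}
g(y-x)\ge g(t-x)+g(y)-g(t),\qquad0\le x<t\le y.
\end{equation}
Also $\sum_{y\ge t}e^{g(t)-g(y)}\le Ct$. By \eqref{Compare} and \eqref{Split}, the conditional mean number of such children is therefore at most $CtZ(0,t)$. Hence
\[
\PP_u(\tau\ge n)\le C\pi_n,\qquad\pi_n:=\E\Big[\min_{0\le t\le n}(t+1)Z(0,t)\Big].
\]
The minimum is at most $1$. For integers $h\ge1$, define
\[
A_{h,n}:=\Big\{-h<\min_{0\le t\le n}H_t\le1-h\Big\},\qquad T_h:=\min\{t\ge0:H_t\le1-h\}.
\]
The events $A_{h,n}$ form a partition, and $T_h\le n$ on $A_{h,n}$. Thus
\begin{equation}\label{PiSplit}
\pi_n\le\sum_{h\ge1}\Big(Ce^{-h/2}f(h,n)+\PP\big(A_{h,n},\,T_h>e^{h/2}\big)\Big).
\end{equation}

\emph{Step 2. Restarting at a late minimum.} Let $r$ be a power of two. Suppose that $A_{h,n}$ holds and that $T:=T_h\in[r,2r)$. Put $w:=\lceil C_6r^{1-2\gamma/3}\rceil$ for a large constant $C_6$. We claim that
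\begin{equation}\label{Restart}
H(T,t)\ge-Cw^\gamma\qquad\text{for all }t\in[T,n].
\end{equation}
By \eqref{Split} and \eqref{Concave},
\[
Z(0,t)\le C\sum_{y=T}^te^{g(T)-g(y)}Z(0,T)Z(y,t).
\]
On $A_{h,n}$ we have $Z(0,T)\le eZ(0,y)$ for all $y\le n$, so $Z(0,T)Z(y,t)\le eZ(0,t)$. For $j\ge w$ we have $T+j\le3j^{1/(1-2\gamma/3)}$, and therefore
\[
g(T+j)-g(T)\ge jg'(T+j)\ge cj^{\gamma/3}.
\]
So the terms with $y>T+w$ contribute at most $Z(0,t)/2$ when $C_6$ is large. For the other terms, \eqref{Super} gives $Z(y,t)\le Ce^{g(w)}Z(T,t)$. We conclude that
\[
e^{-1}Z(0,T)\le Z(0,t)\le Cwe^{g(w)}Z(0,T)Z(T,t),
\]
which proves \eqref{Restart}.

\emph{Step 3. The upper bound.} The environment after the stopping time $T_h$ is independent of the past, and $\PP(T_h\ge r)\le f(h,r-1)$. By \eqref{Restart} and Lemma~\ref{LemPers},
\[
\sum_{n=0}^N\PP(A_{h,n},\,r\le T_h<2r)\le f(h,r-1)\sum_{n=0}^Nf(Cw^\gamma,n)\le CV(h)\,\frac{b_r}r\,V(Cw^\gamma)\,b_N.
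\]
As $r\to\infty$,
\[
\frac{b_r}r\,V(Cw^\gamma)=r^{-\delta+o(1)},\qquad\delta:=(1-\kappa)\Big(1-\frac{\gamma(1-2\gamma/3)}\kappa\Big).
\]
Here $\delta>0$, because $\gamma(1-2\gamma/3)$ is less than $\gamma$ and at most $3/8$. We sum over the powers of two with $2r>e^{h/2}$ and use \eqref{PiSplit}. Since $\pi_n$ is non-increasing,
\[
N\pi_N\le\sum_{n=0}^N\pi_n\le Cb_N\sum_{h\ge1}V(h)e^{-ch}\le Cb_N.
\]
This is the upper bound in the theorem.

\emph{Step 4. The lower bound.} By \eqref{Cesaro} and Theorem~\ref{ThmFluct}, $\sum_{j=0}^N\bar p(j)\ge cb_N$ for large $N$. By Step~3, $\sum_{j=0}^n\bar p(j)\le Cb_n$. Since $\bar p$ is non-increasing, a large fixed integer $K$ gives
\[
Kn\,\bar p(n)\ge\sum_{j=n+1}^{Kn}\bar p(j)\ge cb_{Kn}-Cb_n\ge b_n
\]
for all large $n$. The last inequality in \eqref{Cesaro} transfers this bound to every initial type, and monotonicity in $n$ covers the remaining values of $n$. \qed

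\end{document}
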